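\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{label={\normalfont(\roman*)},itemsep=0pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hF}{\breve{F}}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of the characterisation of the Farey graph]{A short proof that the Farey graph\\ is determined by its connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Farey graph, infinite edge-connectivity, graph minor}

\begin{abstract}
Kurkofka characterised the Farey graph, up to minor-equivalence, as the least infinitely edge-connected graph in which no two vertices are joined by infinitely many independent paths. We give a short proof of this theorem, with finite branch sets, by iterating one application of the pigeonhole principle.
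\end{abstract}

\maketitle

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.9]
\draw (0:1)--(180:1);
\foreach \m in {4,8,16,32,64}{
  \foreach \k in {1,...,\m}{
    \pgfmathsetmacro{\fstep}{360/\m}
    \pgfmathsetmacro{\fang}{\fstep*\k}
    \pgfmathsetmacro{\frad}{tan(\fstep/2)}
    \draw (\fang:1) arc[start angle={\fang+270},end angle={\fang+\fstep+90},radius=\frad];
  }
}
\end{tikzpicture}
\caption{The first levels of the Farey graph}
\label{fig:Farey}
\end{figure}

\section{Introduction}

\noindent Between any two vertices of the Farey graph (Figure~\ref{fig:Farey}) there are infinitely many edge-disjoint paths, but never infinitely many independent ones. Infinite edge-connectivity alone forces either the Farey graph or the infinitely branching tree with an apex vertex as a minor~\cite{KurkofkaTypical}. There are corresponding results for strong immersions~\cite{KnappeKurkofka} and for uncountable edge-connectivity~\cite{PRSuncountable}. Kurkofka~\cite{KurkofkaUnique} showed that the two properties together single out the Farey graph, and in this paper we give a short proof of his theorem.

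Following~\cite{KurkofkaUnique}, we call a graph a \emph{$\Pi$-graph} if it is infinitely edge-connected and
\begin{equation}\label{thin}
\text{no two of its vertices are joined by infinitely many independent paths.}\tag{$*$}
\end{equation}
A \emph{typical} $\Pi$-graph is one that is a minor of all $\Pi$-graphs, and two graphs are \emph{minor-equivalent} if each is a minor of the other.

\begin{mainthm}[Kurkofka~\cite{KurkofkaUnique}]\label{main}
The Farey graph is a typical $\Pi$-graph, and every typical $\Pi$-graph is minor-equivalent to it.
\end{mainthm}

As in~\cite{KurkofkaUnique}, the minors can be found with finite branch sets:

\begin{mainthm}[Kurkofka~\cite{KurkofkaUnique}]\label{tight}
In every $\Pi$-graph there is a model of the Farey graph whose branch sets are finite.
\end{mainthm}

The original proof, which is the only one we know of, rests on \emph{grain lines}: sequences of paths converging to a linear order, obtained from an inverse limit. Our proof needs no compactness argument and never compares the orders in which different paths visit their vertices. It consists of one elementary lemma and a recursion. The same construction yields an induced minor, and it needs infinite edge-connectivity between just one pair of vertices (Theorem~\ref{induced}).

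Section~\ref{sec:prelim} recalls the Farey graph. Section~\ref{sec:strategy} explains the strategy and what it owes to earlier work. The lemma is proved in Section~\ref{sec:links}, Theorems~\ref{main} and~\ref{tight} in Section~\ref{sec:proof}, and Theorem~\ref{induced} in Section~\ref{sec:variation}.

\section{Preliminaries}\label{sec:prelim}

\noindent Graphs are simple, paths are finite, and our terminology is that of~\cite{Diestel}. A graph with at least two vertices is \emph{infinitely edge-connected} if no finite set of edges disconnects it or, equivalently, if any two of its vertices are joined by infinitely many edge-disjoint paths. The \emph{interior} of a path is the set of its inner vertices. A \emph{model} of $H$ in $G$ is a family of disjoint non-empty connected \emph{branch sets} $X_x\subseteq V(G)$, one for each $x\in V(H)$, such that $G$ has an $X_x$--$X_y$ edge whenever $xy\in E(H)$. If there is such a model, then $H$ is a \emph{minor} of~$G$.

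We use the combinatorial definition of the Farey graph from~\cite[\S2]{KurkofkaUnique}, naming the vertices by dyadic rationals. For $n\in\N=\{0,1,\dots\}$ let $L_n$ be the path with vertices $0,1/2^n,2/2^n,\dots,1$, in this order. Thus $L_0$ is a single edge, and $L_{n+1}$ arises from $L_n$ by subdividing every edge at its midpoint. The \emph{halved Farey graph} is $\hF:=\bigcup_{n\in\N}L_n$, and the \emph{Farey graph} $F$ consists of two copies of $\hF$ glued together along~$L_0$.

Both parts of the following lemma are known; for (ii) see~\cite[Lemma~2.1]{KurkofkaUnique}.

\begin{lemma}\label{facts}\leavevmode
\begin{enumerate}
\item $F$ is a $\Pi$-graph.
\item Contracting the edge $L_0$ turns $\hF$ into a copy of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any two vertices of $\hF$ lie on all but finitely many of the edge-disjoint paths~$L_n$. So $\hF$ is infinitely edge-connected, and hence so is~$F$. Let $V_n$ be the set of vertices on the two copies of $L_n$ in~$F$. Given distinct vertices $u,v$, choose $n$ with $u,v\in V_n$. A path of length at least two that meets $V_{n+1}$ exactly in its ends joins two consecutive vertices of a copy of $L_{n+1}$, and one of these is not in~$V_n$. Hence every $u$--$v$ path of length at least two has an inner vertex in the finite set $V_{n+1}$, which gives~\eqref{thin}.

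(ii) The maps $x\mapsto x/2$ and $x\mapsto 1-x/2$ embed $\hF$ in itself. Their images share only the vertex $1/2$ and cover all edges except~$L_0$. Identifying $0$ with $1$ glues these two copies of $\hF$ along their copies of~$L_0$.
\end{proof}

\section{Overall proof strategy}\label{sec:strategy}

\noindent We build a model of $\hF$ one path $L_n$ at a time. Between any two consecutive branch sets we reserve a part of the host graph. We then divide this part into a new branch set and two smaller reserves, one on either side of it.

This scheme is Kurkofka's~\cite{KurkofkaUnique,KurkofkaTypical}. So is the idea of keeping the two sides apart by a finite separator and taking the interior of a path as the new branch set~\cite[Theorem~6.1]{KurkofkaUnique}. In his proof, however, each reserve has to be a subdivided $\Pi$-graph again. Infinite edge-connectivity must therefore be restored between all pairs of branch vertices, and grain lines achieve this by controlling a family of paths on every finite vertex set. (He remarks that his splitting theorem can also be proved from first principles, but does not give such a proof.)

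Our observation is that a much weaker condition already reproduces itself: the reserve need only carry infinitely many edge-disjoint paths between the two branch sets that flank it. To pass this on, it is enough to control the paths on one finite set, the separator, and the pigeonhole principle does that. A similar pigeonhole step is used for paths of bounded length in~\cite[Lemma~2.1]{PRSorder}. Moreover, all our sets lie in the original graph, so we need not take a limit of minors.

\section{Linking sets}\label{sec:links}

\noindent The condition on the reserves is as follows.

\begin{definition}
Let $A,B,U$ be disjoint sets of vertices in a graph. An $A$--$B$ path runs \emph{through} $U$ if its interior is a non-empty subset of~$U$. The set $U$ \emph{links} $A$ to $B$ if there are infinitely many edge-disjoint $A$--$B$ paths through~$U$.
\end{definition}

\begin{lemma}\label{split}
In a graph satisfying~\eqref{thin}, let $U$ link a finite set $A$ to a finite set~$B$. Then $U$ has disjoint subsets $X,U_A,U_B$ such that $X$ is the interior of an $A$--$B$ path through~$U$, the set $U_A$ links $A$ to~$X$, and the set $U_B$ links $X$ to~$B$.
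\end{lemma}

\begin{proof}
Take a maximal family of $A$--$B$ paths through $U$ with disjoint interiors, and let $S$ be the union of these interiors. Since $A$ and $B$ are finite, $S$ is finite by~\eqref{thin}. By maximality, every $A$--$B$ path through $U$ meets~$S$.

By the pigeonhole principle, there is an infinite family $\cP$ of edge-disjoint $A$--$B$ paths through $U$ that all meet $S$ in the same set. Let $X$ be the interior of one of them. Then
\[
\emptyset\neq V(P)\cap S\subseteq X\qquad\text{for all }P\in\cP.
\]
For $P\in\cP$ let $P_A$ be the segment of $P$ from $A$ to its first vertex in~$X$, and let $P_B$ be the segment from its last vertex in $X$ to~$B$. Let $U_A$ be the union of the interiors of all the~$P_A$, and $U_B$ that of all the~$P_B$. Both sets lie in $U\smallsetminus X$, and so by the displayed inclusion they avoid~$S$.

The sets $U_A$ and $U_B$ are disjoint: if $P_A$ and $Q_B$ had a common inner vertex~$w$, for some $P,Q\in\cP$, then $Pw\cup wQ$ would contain an $A$--$B$ path through $U$ that avoids~$S$. Finally, the $P_A$ are infinitely many edge-disjoint $A$--$X$ paths, and only finitely many of them are single edges because $A$ and $X$ are finite. Hence $U_A$ links $A$ to~$X$. By symmetry, $U_B$ links $X$ to~$B$.
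\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{tight}]
Let $G$ be a $\Pi$-graph. At stage $n$ of our recursion we shall have pairwise disjoint subsets of~$V(G)$, namely a finite connected set $X_x$ for each vertex $x$ of $L_n$ and a set $U_{xy}$ for each edge $xy$ of~$L_n$, such that for all these edges
\[
\text{$G$ has an $X_x$--$X_y$ edge, and $U_{xy}$ links $X_x$ to $X_y$.}
\]
At stage $0$ we pick an edge $uv$ of $G$ and put $X_0:=\{u\}$, $X_1:=\{v\}$ and $U_{01}:=V(G)\smallsetminus\{u,v\}$. Then $U_{01}$ links $X_0$ to $X_1$ since $G$ is infinitely edge-connected.

To pass from stage $n$ to stage $n+1$, we keep all the sets~$X_x$. For each edge $xy$ of~$L_n$, with midpoint $z$ say, Lemma~\ref{split} provides disjoint sets $X_z,U_{xz},U_{zy}\subseteq U_{xy}$ such that $U_{xz}$ links $X_x$ to $X_z$ and $U_{zy}$ links $X_z$ to~$X_y$. As the non-empty interior of an $X_x$--$X_y$ path, $X_z$ is finite, connected, and adjacent to both $X_x$ and~$X_y$. Replacing each $U_{xy}$ with its three subsets therefore gives stage $n+1$.

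The sets $X_x$ from all stages form a model of $\hF$ in~$G$. By Lemma~\ref{facts}(ii), merging $X_0$ with $X_1$ turns it into a model of~$F$, and all its branch sets are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The Farey graph is a $\Pi$-graph by Lemma~\ref{facts}(i), and it is typical by Theorem~\ref{tight}. Any other typical $\Pi$-graph thus both has $F$ as a minor and is a minor of~$F$.
\end{proof}

The same deduction proves Theorem~\ref{main} with all minors required to have finite branch sets, which is~\cite[Theorem~3.2]{KurkofkaUnique}.

\section{A variation of the main result}\label{sec:variation}

\noindent A $\Pi$-graph need not contain a subdivision of the Farey graph; see~\cite{KurkofkaUbiquity} and~\cite[Proposition~3.3]{KurkofkaUnique}. Our construction does, however, strengthen Theorem~\ref{tight} in other ways. Call a model of $H$ in $G$ \emph{induced} if, for distinct $x$ and~$y$, there is an $X_x$--$X_y$ edge in $G$ only when $xy\in E(H)$.

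\begin{theorem}\label{induced}
Let $G$ be a graph satisfying~\eqref{thin} in which some two vertices $u,v$ are joined by infinitely many edge-disjoint paths. Then $G$ contains an induced model of the Farey graph in which every branch set is the vertex set of a path.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{split} to $A=\{u\}$, $B=\{v\}$ and $U=V(G)\smallsetminus\{u,v\}$. Then run the recursion of Section~\ref{sec:proof}, whose steps use only~\eqref{thin}, from $X_0:=\{u\}$, $X_1:=X$ and $U_{01}:=U_A$. Every $X_x$ is the vertex set of a path, and so is $X_0\cup X_1$. It remains to show that the model of $\hF$ is induced, since then so is the model of~$F$.

In the proof of Lemma~\ref{split} there is no $U_A$--$U_B$ edge, no $U_A$--$B$ edge and no $A$--$U_B$ edge, as any such edge would yield an $A$--$B$ path through $U$ avoiding~$S$. By induction on~$n$, it follows that a set $U_{xy}$ of stage $n$ is adjacent to no other set of that stage except $X_x$ and~$X_y$. Hence the new branch set $X_z\subseteq U_{xy}$ is adjacent to no other branch set of stage $n+1$ except $X_x$ and~$X_y$, as required.
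\end{proof}

\end{document}
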